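# Housing Bubbles with Construction: The Complete Phase Diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirano and Toda showed that an overlapping generations economy with a fixed housing stock moves from fundamental prices to possible bubbles, and then to necessary bubbles, as home buyers get richer. We prove that this transition does not require a fixed stock. Allowing depreciation and construction with any finite supply elasticity, we classify all equilibria into three types and give a necessary and sufficient condition for each type to exist. The conditions cover the critical values and need no genericity or convergence assumption. In the leading case of elastic housing demand, equilibrium is globally unique outside the coexistence region whenever the elasticity of intertemporal substitution is at least $1/2$, and this constant is sharp. With construction, bubbles can be necessary even though rents grow more slowly than the autarky interest rate in every equilibrium.

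## 1 Introduction

High housing prices induce construction. This is a standard objection to theories of rational housing bubbles: if buyers pay more than the present value of rents, builders supply more units, and future buyers must absorb a larger stock at a higher price. A theory of when bubbles must occur should therefore allow supply to respond.

Hirano and Toda (2023), henceforth HT, study an overlapping generations (OLG) economy with endogenous rents and a fixed housing stock. Let $G$ be income growth, $1/\gamma>1$ the elasticity of substitution between consumption and housing, and $R$ the autarky interest rate. They show that a fundamental equilibrium exists if $R>G^\gamma$ and that none exists if $R<G^\gamma$. For generic parameters with $R<G$, they find an equilibrium converging to a bubbly steady state. Their uniqueness results concern convergent paths. Three questions remain. (i) Does the phase transition survive when housing can be built? (ii) What do all equilibria look like, including at the critical values? (iii) When is equilibrium globally unique?

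To answer them, we keep the preferences and endowments of HT, let housing depreciate at rate $\delta$, and let construction have price elasticity $\eta\ge0$ and trend growth $A$. The HT model is the special case without depreciation or construction. We obtain three main results.

First, we determine the whole phase diagram (Theorems 1 and 2). Bubbles are impossible unless $(1-\gamma)(G-A)>0$. Under this condition there are explicit thresholds $R_f<R_b$ such that a fundamental equilibrium exists *if and only if* $R>R_f$, and a bubbly equilibrium exists *if and only if* $R<R_b$. For a time-invariant supply curve ($A=1$) and $\gamma<1$,
$$R_f=(1-\delta)G^{\frac{\gamma}{1+\gamma\eta}},\qquad R_b=(1-\delta)G^{\frac1{1+\eta}}.$$
Both transitions thus occur at every finite supply elasticity. We also find the growth rates of prices, rents, and the stock in every equilibrium.

Second, if the intertemporal and intratemporal elasticities of substitution are at least $1/2$, equilibrium is unique among all paths in both the fundamental and the bubble necessity regimes (Theorem 3). This holds for every initial stock, although saving need not increase with the interest rate.

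Third, construction changes the economics of bubble necessity. Bubbles can be necessary even when equilibrium rents have finite present value at the autarky rate (§4.2). Moreover, every equilibrium in the necessity regime can be Pareto inefficient (Proposition 5.1).

### 1.1 Related literature

The closest work is HT, and §4.1 lists what our theorems add within their model. Comparisons refer to the arXiv version. A retitled revision (Hirano and Toda, 2026) reports the same two-stage transition.

Necessary bubbles and the three regimes go back to Wilson (1981) and Tirole (1985). Hirano and Toda (2025) prove a general necessity theorem. Bosi, Le Van, and Pham (2025) extend it to boundary cases and characterize the equilibrium set of stationary exchange economies with separable utility. Pham and Toda (2025) give a global analysis with capital when saving increases with the interest rate. In these classification results the asset is in fixed supply and dividends are exogenous, whereas here both supply and dividends respond to the price. The idea behind Lemma A.4, that a small asset share stays small when interest rates are low, comes from this literature.

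Glaeser, Gyourko, and Saiz (2008) argue that elastic supply works against housing bubbles, and Basco (2014) relates rational bubbles to the supply elasticity. That newly created bubbly assets hold the interest rate below the growth rate is familiar from Martin and Ventura (2012) and Galí (2014). Our contribution is the exact boundary for possibility and necessity when rents and construction are jointly determined.

As to methods, we obtain equilibria from truncated economies, following Balasko and Shell (1980). The uniqueness proof adapts the invariant cone technique of hyperbolic dynamics (Katok and Hasselblatt, 1995).

## 2 Model

### 2.1 Primitives

Time is $t=0,1,\dots$, and agents live for two periods. Generation $t$ consumes $y_t$ when young, $z_t$ when old, and housing service $h_t$. The date-$t$ endowments of the young and old are $e_t^y,e_t^o>0$.

**Assumption 1 (Endowments).** There are $G>1$, $e_1,e_2>0$, and $T_0$ such that $(e_t^y,e_t^o)=(e_1G^t,e_2G^t)$ for $t\ge T_0$. We write $w=e_2/e_1$.

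**Assumption 2 (Utility).** Utility on $\mathbb R^3_{++}$ is $u(c(y,z))+mu(h)$, where $u'(c)=c^{-\gamma}$ and $\gamma,m>0$. The function $c>0$ is homogeneous of degree 1 and twice continuously differentiable, with $c_y,c_z>0$ and $c_{yy}<0$. The ratio $c_y/c_z$ has range $(0,\infty)$.

The range condition follows from the Inada conditions of HT and holds for every CES function. Define
$$M(z/y)=\frac{c_y}{c_z},\qquad \rho(y,z)=\frac{mc^\gamma}{c_y},\qquad \sigma=\frac{cc_{yz}}{c_yc_z}>0,\qquad \ell=\frac{yc_y}{c}\in(0,1).$$
By homogeneity, $M$ has elasticity $\sigma$, so $1/\sigma$ is the elasticity of intertemporal substitution (EIS). The function $\rho$ is homogeneous of degree $\gamma$, with
$$\frac{\partial\log\rho}{\partial\log y}=\gamma\ell+\sigma(1-\ell)>0,\qquad \frac{\partial\log\rho}{\partial\log z}=(\gamma-\sigma)(1-\ell).\tag{2.1}$$
As $y\to0$ with $z$ in a compact subset of $(0,\infty)$, we have $M\to\infty$ and $\rho\to0$. The latter is clear if $c_y\to\infty$. Otherwise $c_y$ has a positive finite limit, so $c_z\to0$ and $c=yc_y+zc_z\to0$.

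The initial old own $N_0>0$ units of housing. Let $r_t$ be the rent, $P_t$ the ex-rent price, and $S_t=P_t+r_t$.

**Assumption 3 (Supply).** Housing depreciates at rate $\delta\in[0,1)$. Let $a_t=aA^t$ with $a,A>0$, and let $\eta\ge0$. The young can build $I$ immediately habitable units at the goods cost
$$K_t(I)=\frac{\eta}{1+\eta}a_t^{-1/\eta}I^{1+1/\eta}.$$
If $\eta=0$, they can instead build up to $a_t$ units at no cost. We also allow no construction, denoted by $a=A=\eta=0$.

In each case optimal construction is $I_t=a_tS_t^\eta$. For $\eta>0$, the technology is Cobb–Douglas in goods and a flow of new land owned by the young. The HT model has no construction, $\delta=0$, and $N_0=1$. Assumptions 1–3 hold throughout.

### 2.2 Equilibrium and bubbles

A young agent who builds $I_t$ units and owns $x_t$ units faces the constraints
$$y_t+P_tx_t+r_th_t\le e_t^y+S_tI_t-K_t(I_t),\qquad z_t\le e_{t+1}^o+(1-\delta)S_{t+1}x_t.$$
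In an *equilibrium*, agents optimize, the goods market clears, and $x_t=h_t=H_t$, where
$$H_t=N_t+a_tS_t^\eta,\qquad N_{t+1}=(1-\delta)H_t.\tag{2.2}$$
Let $X_t=S_tN_t$ be the value of the housing sold by the old, and let $R_t$ be the gross interest rate. The budget constraints and first-order conditions give
$$y_t=e_t^y-X_t-\frac{\eta}{1+\eta}a_tS_t^{1+\eta},\qquad z_t=e_{t+1}^o+X_{t+1},\tag{2.3}$$
$$R_t=M(z_t/y_t),\qquad r_t=\rho(y_t,z_t)H_t^{-\gamma},\tag{2.4}$$
$$S_t=r_t+\frac{(1-\delta)S_{t+1}}{R_t},\quad\text{equivalently}\quad S_tH_t=r_tH_t+\frac{X_{t+1}}{R_t}.\tag{2.5}$$
Since the agent's problem is concave, equilibria correspond exactly to positive sequences $\{S_t\}$ that satisfy (2.2)–(2.5) with $y_t>0$.

Put $q_t=(1-\delta)^t/(R_0\cdots R_{t-1})$. Iterating (2.5) yields
$$P_t=\frac1{q_t}\sum_{j>t}q_jr_j+\frac{B}{q_t},\qquad B=\lim_{t\to\infty}q_tS_t\ge0.$$
An equilibrium is *fundamental* if $B=0$ and *bubbly* if $B>0$. Because $q_{t+1}S_{t+1}=q_tS_t(1-r_t/S_t)$, we have the criterion of Montrucchio (2004):
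$$B>0\iff\sum_t r_t/S_t<\infty.\tag{2.6}$$

**Definition.** Let $s_t=S_tH_t/e_t^y$ be the value of housing relative to the endowment of the young. A bubbly equilibrium is a *persistent bubble* if $\inf_ts_t>0$ and a *vanishing bubble* if $s_t\to0$.

We write $f_t\lesssim g_t$ if $f_t\le Cg_t$ for a constant $C$, and $f_t\asymp g_t$ if also $g_t\lesssim f_t$.

## 3 Housing prices in the long run

### 3.1 Long-run properties of all equilibria

If prices grow at rate $g$, then by (2.2) the stock grows at rate
$$\Gamma(g)=\max\{1-\delta,\,Ag^\eta\}.$$
Prices keep pace with rents when $g=(G/\Gamma(g))^\gamma$. The value of housing keeps pace with income when $g\Gamma(g)=G$. The unique solutions of these two equations are, respectively,
$$g_f=\min\left\{\Big(\frac{G}{1-\delta}\Big)^{\gamma},\Big(\frac GA\Big)^{\frac{\gamma}{1+\gamma\eta}}\right\},\qquad g_b=\min\left\{\frac{G}{1-\delta},\Big(\frac GA\Big)^{\frac1{1+\eta}}\right\},$$
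where $G/0=\infty$. Define the autarky interest rate and the two thresholds by
$$R=M(Gw),\qquad R_f=(1-\delta)g_f=M(Gw_f^*),\qquad R_b=(1-\delta)g_b=M(Gw_b^*).$$
These equations also define $w_f^*$ and $w_b^*$. Since $M$ is increasing, comparing $w$ with $w_f^*,w_b^*$ is the same as comparing $R$ with $R_f,R_b$.

The increasing function $g\Gamma(g)^\gamma$ equals $G^\gamma$ at $g_f$ and $g_b^{1-\gamma}G^\gamma$ at $g_b$. Also, $g_b-1$ has the sign of $G-A$. Hence $g_f<g_b$ if and only if
$$(1-\gamma)(G-A)>0.\tag{3.1}$$
Without construction, (3.1) is the condition $\gamma<1$ of HT.

**Theorem 1 (Classification).** *Suppose (3.1) holds. Every equilibrium satisfies $r_t\asymp(G^t/H_t)^\gamma$ and is of exactly one of the following types.*

*(i) It is fundamental. Then $R>R_f$, $s_t\to0$, $R_t\to R$, $P_{t+1}/P_t\to g_f$, and $P_t/r_t\to R_f/(R-R_f)$.*

*(ii) It is a vanishing bubble. Then $R_t\to R$ and $P_t\asymp(R/(1-\delta))^t$.*

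*(iii) It is a persistent bubble. Then $P_tH_t\asymp G^t$ and $(R_0\cdots R_{t-1})^{1/t}\to R_b$.*

*With $g=g_f$, $R/(1-\delta)$, and $g_b$ in the respective cases,*
$$P_t^{1/t}\to g,\qquad H_t^{1/t}\to\Gamma(g),\qquad r_t^{1/t}\to(G/\Gamma(g))^\gamma.\tag{3.2}$$

### 3.2 Existence and nonexistence

Our main theorem determines which types occur.

**Theorem 2 (Phase diagram).** *An equilibrium exists. If (3.1) fails, every equilibrium is fundamental. If (3.1) holds, the following statements are true.*

*(i) A fundamental equilibrium exists if and only if $w>w_f^*$.*

*(ii) A vanishing bubble exists if and only if $w_f^*<w<w_b^*$, and then there is a continuum of them.*

*(iii) A persistent bubble exists if and only if $w<w_b^*$.*

The intuition for necessity is as follows. If housing becomes negligible relative to income, the interest rate approaches $R$, so prices cannot grow faster than $R/(1-\delta)$. This ceiling on prices limits construction, which in turn puts a floor under rents. When $R\le R_f$, even that floor has infinite present value. Housing must then remain comparable to income in value, and slowly growing rents cannot justify such a price.

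### 3.3 Uniqueness and convergence

Define
$$\theta^*=\frac{R_b}{G}\in(0,1],\qquad \chi=\frac{\theta^*+\eta}{1+\eta},\qquad s^*=\frac{w_b^*-w}{\theta^*+\chi w_b^*}.$$
Here $\theta^*=(1-\delta)/\Gamma(g_b)$ is the share of existing units in a stock that grows at rate $\Gamma(g_b)$, and $s^*$ solves $(w+\theta^*s)/(1-\chi s)=w_b^*$. Consider the condition that both elasticities of substitution are at least $1/2$:
$$\gamma\le2\quad\text{and}\quad\sigma(y,z)\le2\ \text{ for all }y,z.\tag{3.3}$$

**Theorem 3 (Global uniqueness).** *Suppose (3.1) holds.*

*(i) If $\eta=0$ or (3.3) holds, there is at most one fundamental equilibrium.*

*(ii) If (3.3) holds, there is at most one persistent bubble, and it satisfies $s_t\to s^*$ and $R_t\to R_b$.*

*In particular, under (3.3) the economy has exactly one equilibrium if and only if $w\le w_f^*$ or $w\ge w_b^*$.*

With an endogenous stock, backward induction alone does not determine an equilibrium, because the initial stock must also be matched. The proof shows that the pairs $(\log X_t,\log N_t)$ reachable from $N_0$ form a curve whose slope is at most $\sqrt{\eta/(1+\eta)}$ in absolute value. Two distinct equilibria of the same type on these curves would separate exponentially in logarithms, which Theorem 1 rules out.

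When supply is exogenous, a convergent bubble exists for all preferences.

**Proposition 3.1.** *Suppose (3.1) holds, $\eta=0$, $A\ne1-\delta$, and $w<w_b^*$. Then there is a persistent bubble with $s_t\to s^*$. Furthermore, for every $\sigma>2$ there is an HT economy with constant EIS $1/\sigma$ and $w<w_f^*$ that has a continuum of such equilibria.*

The last statement rests on the eigenvalue calculation of HT. It shows that the bound on $\sigma$ in (3.3) cannot be raised.

## 4 Possibility, necessity, and housing supply

Under (3.1), Theorem 2 gives the following regimes.

| Regime | Income ratio | Fundamental | Vanishing bubbles | Persistent bubble |
|---|---|---|---|---|
| Fundamental | $w\ge w_b^*$ | exists | none | none |
| Bubble possibility | $w_f^*<w<w_b^*$ | exists | continuum | exists |
| Bubble necessity | $w\le w_f^*$ | none | none | exists |

### 4.1 Fixed supply

In the HT model with $\gamma<1$, we have $R_f=G^\gamma$ and $R_b=G$. Our results strengthen their Theorems 2–4 and Proposition 3.1 in five ways.

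1. Every equilibrium has $r_t\asymp G^{\gamma t}$, which sharpens $\limsup r_t^{1/t}=G^\gamma$.
2. Bubbles are necessary at $w=w_f^*$, and no bubble, convergent or not, exists for $w\ge w_b^*$.
3. An equilibrium converging to the bubbly steady state exists for every $w<w_b^*$, with no genericity condition.
4. The fundamental equilibrium is unique among all fundamental paths, for every EIS.
5. If the EIS is at least $1/2$, the necessity regime has exactly one equilibrium.

Vanishing bubbles have convergent $s_t$, so they are also bubbly long-run equilibria as HT define the term. The uniqueness and efficiency statements of HT for such equilibria should be read as referring to paths with $s_t\to s^*$, which is the case their proofs treat.

### 4.2 Elastic supply

Let $A=1$, $\delta=0$, $\gamma<1$, and $\eta>0$. Both thresholds decrease in $\eta$, so more elastic supply requires richer buyers before bubbles become possible or necessary. Neither regime disappears.

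Rent growth now depends on the equilibrium. It is $G^{\gamma/(1+\gamma\eta)}$ in a fundamental equilibrium, but only $G^{\gamma/(1+\eta)}$ in a persistent bubble, because the bubble induces more building. Suppose that
$$G^{\frac{\gamma}{1+\eta}}<R\le G^{\frac{\gamma}{1+\gamma\eta}}.$$
Then every equilibrium is bubbly, although its rents have finite present value at the autarky rate. With exogenous dividends and fixed supply, such a finite present value guarantees a fundamental equilibrium (Bosi, Le Van, and Pham, 2025, Proposition 1). With construction, necessity depends on the rents that would prevail without the bubble, and observed rent growth understates the threshold.

## 5 Welfare implications

HT show that the equilibrium converging to the bubbly steady state is efficient. This conclusion is reversed when $R_b<G$, which holds, for example, if $A=1$ and $\eta>0$.

**Proposition 5.1.** *Suppose (3.1) holds, $R_b<G$, and $R<G$. Then every equilibrium is Pareto inefficient. In particular, when $R_b<G$ this is true throughout the possibility and necessity regimes.*

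Part of the growth in the value of housing consists of new units, so the return to existing owners stays below $G$. A transfer from young to old then benefits every generation, even with construction held fixed.

## 6 Concluding remarks

The two-stage phase transition does not rely on housing being non-reproducible. Construction moves the thresholds, makes rent growth depend on the equilibrium, and can destroy the efficiency of bubbles.

Theorems 1 and 2 place no restriction on the EIS, but two finer questions remain open when $\eta>0$ and (3.3) fails. We have not determined whether the fundamental equilibrium is then unique, or whether some persistent bubble converges from every initial stock.

## Appendix A. Proofs

### A.1 Lemmas

A *path of length* $T<\infty$ is a vector $(S_0,\dots,S_T)$ that satisfies (2.2)–(2.5) with $S_t,y_t>0$ for $t<T$, and has $0\le X_T\le e_T^y$. We define $H_T$ by (2.2). An equilibrium is a path of length $\infty$. On any path,
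$$H_t=(1-\delta)^tN_0+\sum_{j\le t}(1-\delta)^{t-j}I_j.\tag{A.1}$$
For $t<T$ we also have $e_{t+1}^o\le z_t\le e_{t+1}^o+e_{t+1}^y$ and
$$e_t^y-y_t\le S_tH_t\le r_tH_t+e_{t+1}^y/R_t.\tag{A.2}$$

**Lemma A.1.** *For each $t$, the vector $(S_t,H_t,y_t,z_t,r_t,R_t)$ lies in a compact subset of $\mathbb R^6_{++}$ common to all paths of length $T>t$. Hence any sequence of paths with $T\to\infty$ has a subsequence that converges date by date to an equilibrium.*

*Proof.* Since $N_t\ge(1-\delta)^tN_0$ and $S_tN_t\le e_t^y$, the price $S_t$ is bounded above. By (A.1), $H_t$ is bounded above and away from zero. The right side of (A.2) tends to zero as $y_t\to0$, so $y_t$ is bounded away from zero. The remaining bounds follow from (2.4) and $S_t\ge r_t$. A diagonal argument and continuity give the last claim. ∎

**Lemma A.2.** *(a) Given $N_t>0$ and $X_{t+1}\ge0$, the date-$t$ equations have a unique solution $S_t>0$ with $y_t>0$, and it is continuous in $(N_t,X_{t+1})$.*

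*(b) For all $T\ge1$ and $\bar B\in[0,\infty]$, there is a path of length $T$ with $X_T=\min\{e_T^y,\bar BN_T/q_T\}$.*

*Proof.* (a) As $S_t$ rises, $H_t$ weakly rises and $y_t$ falls. Thus $S_t-r_t-X_{t+1}/(R_tH_t)$ is strictly increasing in $S_t$ and jointly continuous. It is negative as $S_t\to0$ and positive as $y_t\to0$.

(b) Let $\underline N_t=(1-\delta)^tN_0$, $\overline N_0=N_0$, and
$$\overline N_{t+1}=(1-\delta)\big(\overline N_t+a_t(e_t^y/\underline N_t)^\eta\big).$$
Take $(N_1,\dots,N_T,X_T)$ in the box $\prod_{t=1}^T[\underline N_t,\overline N_t]\times[0,e_T^y]$. Use (a) backward, setting $X_t=S_tN_t$ at each step, to obtain $S_t$ and $R_t$ for $t<T$. Then replace each $N_{t+1}$ by $(1-\delta)(N_t+a_tS_t^\eta)$, and replace $X_T$ by $\min\{e_T^y,\bar BN_T/q_T\}$. This map is continuous, and it sends the box into itself because $S_t<e_t^y/N_t$. A Brouwer fixed point gives the path. ∎

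**Lemma A.3.** *The following bounds hold for $t<T$, with constants independent of $t$, $T$, and the path.*

*(a) $s_t\lesssim1-y_t/e_t^y\le s_t$. Also, $R_t\ge R$ for $t\ge T_0$.*

*(b) $I_t\lesssim\Gamma(g_b)^t$, $H_t\lesssim(t+1)\Gamma(g_b)^t$, and $r_t\lesssim g_f^t$.*

*(c) Under (3.1), $y_t\asymp z_t\asymp G^t$ and $r_t\asymp(G^t/H_t)^\gamma$. Also, $R_t-R\lesssim s_t$ for $t\ge T_0$.*

*Proof.* (a) We have $e_t^y-y_t=S_t(N_t+\frac{\eta}{1+\eta}I_t)$, which gives the first claim if $\eta>0$. If $\eta=0$, use $I_t\le AH_{t-1}=AN_t/(1-\delta)$ for $t\ge1$. The second claim follows from $z_t/y_t\ge Gw$.

(b) By (a), $S_tI_t\lesssim G^t$. Therefore
$$I_t^{1+\eta}=a_t(S_tI_t)^\eta\lesssim(AG^\eta)^t\le\Gamma(g_b)^{(1+\eta)t},$$
and (A.1) gives the bound on $H_t$.

Since $\rho$ increases in $y$ and $z_t\asymp G^t$, we have $r_t\lesssim(G^t/H_t)^\gamma$. If $S_t\ge g_f^t$, then $H_t\gtrsim\Gamma(g_f)^t$ by (A.1), so $r_t\lesssim g_f^t$. Otherwise $r_t\le S_t<g_f^t$.

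(c) By (b), $r_tH_t/G^t\lesssim(t+1)(g_f/g_b)^t\to0$. Also, $R_t\to\infty$ as $y_t/e_t^y\to0$. Hence (A.2) bounds $y_t/e_t^y$ away from zero for large $t$, and Lemma A.1 covers the remaining dates. The estimate for $r_t$ follows by homogeneity. Finally, $M$ is Lipschitz on compact sets, $1-y_t/e_t^y\le s_t$, and $X_{t+1}\le R_tS_tH_t\lesssim s_tG^t$. These facts give $R_t-R\lesssim s_t$. ∎

**Lemma A.4.** *Suppose (3.1) holds and $R<R_b$. There are $\epsilon>0$ and $\lambda\in(0,1)$ such that, on any path, $s_t\le\epsilon$ at a date $t\ge T_0$ implies*
$$s_{t+j}\le(j+1)\lambda^js_t<1\qquad(0\le j\le T-t).$$

*Proof.* Fix $\lambda\in(R/R_b,1)$. By Lemma A.3(c), there is $\bar s\in(0,1)$ such that $s_t\le\bar s$ implies $R_t\le\lambda R_b$, and hence $S_{t+1}\le\lambda g_bS_t$. Put $i_t=S_tI_t/e_t^y\le s_t$. Since $Ag_b^{1+\eta}\le G$ and $(1-\delta)g_b\le G$, the condition $s_t\le\bar s$ gives
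$$i_{t+1}\le\lambda i_t,\qquad s_{t+1}\le\lambda s_t+i_{t+1}.$$
Let $\epsilon=\bar s/\sup_j(j+1)\lambda^j$. By induction, $i_{t+j}\le\lambda^js_t$ and $s_{t+j}\le(j+1)\lambda^js_t\le\bar s$. ∎

### A.2 Proof of Theorems 1 and 2

Equilibria exist by Lemmas A.1 and A.2.

**Step 1.** *There are no bubbles if (3.1) fails.*

In a bubbly equilibrium, $r_t/S_t\to0$ by (2.6). For large $t$, (A.2) then gives $1-y_t/e_t^y\le s_t\le2G/R_t$, so $y_t\asymp G^t$. Put $Z_t=G^t/H_t$. Then $r_t\asymp Z_t^\gamma$, and $S_t\lesssim Z_t$ by Lemma A.3(a). Hence $Z_t^{\gamma-1}\to0$, which is impossible if $\gamma=1$.

If $\gamma<1$, then $A\ge G$ and $Z_t\to\infty$. Thus $S_t\ge r_t\to\infty$ and $H_t\ge I_t\gtrsim G^t$, a contradiction.

If $\gamma>1$, then $A\le G$ and $Z_t\to0$. Thus $S_t\to0$ and $I_t\lesssim G^t$. By (A.1), $H_t\lesssim G^t$, again a contradiction.

From now on, assume (3.1).

**Step 2.** *There are no bubbles if $R\ge R_b$.*

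The product $\pi_t=\prod_{j<t}(R_j/R_b)$ is eventually nondecreasing. If $B>0$, then $S_t\ge B/q_t=Bg_b^t\pi_t$. Hence $H_t\gtrsim\Gamma(g_b)^t$ and $s_t\gtrsim\pi_t\gtrsim1$. By Lemma A.3(a), $y_t/e_t^y$ stays bounded away from 1, so $\liminf R_t>R\ge R_b$. Then $\pi_t\to\infty$, contradicting $s_t\lesssim1$.

**Step 3.** *If $\inf s_t>0$, the equilibrium is bubbly and has the properties in Theorem 1(iii).*

We have $H_t\ge(1-\delta)^tN_0$. If $\Gamma(g_b)=Ag_b^\eta$, we also have
$$H_t^{1+\eta}\ge a_t(S_tH_t)^\eta\gtrsim(AG^\eta)^t=\Gamma(g_b)^{(1+\eta)t}.$$
In either case $H_t\gtrsim\Gamma(g_b)^t$. Together with $S_tH_t\asymp G^t$ and Lemma A.3(b), this gives $g_b^t/(t+1)\lesssim S_t\lesssim g_b^t$. Since $r_t\lesssim g_f^t$, the series in (2.6) converges. Thus $P_t/S_t\to1$ and $q_tS_t\to B>0$, which yield the claims.

**Step 4.** *If $R<R_b$ and $\inf s_t=0$, then $s_t\to0$, $R_t\to R$, $q_t\asymp((1-\delta)/R)^t$, and $R>R_f$.*

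By Lemma A.4, $s_t$ decays geometrically. So does $R_t-R$, by Lemma A.3. This proves the first three claims.

Suppose $R\le R_f$. Then $q_t\gtrsim g_f^{-t}$ and $S_t\le S_0/q_t\lesssim g_f^t$, so $I_t\lesssim(Ag_f^\eta)^t$. There are two cases.

- If $Ag_f^\eta\ne1-\delta$, (A.1) gives $H_t\lesssim\Gamma(g_f)^t$. Hence $r_t\gtrsim g_f^t$.
- If $Ag_f^\eta=1-\delta$, it gives $H_t\lesssim(t+1)\Gamma(g_f)^t$. Hence $r_t\gtrsim g_f^t/(t+1)^\gamma$. Here $\gamma<1$, because $(G/(1-\delta))^\gamma=g_f<g_b\le G/(1-\delta)$.

In both cases $\sum q_tr_t=\infty$, contradicting $\sum q_tr_t\le S_0$.

Steps 2–4 show that the three types are exhaustive, and they prove every "only if" statement in Theorem 2. Theorem 1(ii) follows from Step 4 and $q_tP_t\to B>0$.

**Step 5.** *Fundamental equilibria have the properties in Theorem 1(i).*

We know that $\beta:=R_f/R<1$. Whenever $\beta<1$, Lemma A.3 gives, uniformly over finite paths and $T_0\le t\le T$,
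$$0\le S_t-\frac{q_TS_T}{q_t}=\sum_{j=t}^{T-1}\frac{q_jr_j}{q_t}\lesssim g_f^t.\tag{A.3}$$
Letting $T\to\infty$ in a fundamental equilibrium, we obtain $S_t\lesssim g_f^t$. Hence $s_t\to0$ and $R_t\to R$. Put $p_t=S_t/g_f^t$ and $h_t=H_t/\Gamma(g_f)^t$. Then $r_t\sim\rho^*g_f^th_t^{-\gamma}$, where $\rho^*=\rho(e_1,Ge_2)$. It suffices to show that $r_{t+1}/r_t\to g_f$ and $S_t/r_t\to1/(1-\beta)$.

*Case 1: $\Gamma(g_f)=1-\delta$.* The sequence $h_t$ is nondecreasing with bounded increments, so $h_{t+1}/h_t\to1$. Thus $r_{t+j}/r_t\to g_f^j$ for each $j$, and $r_{t+j}/r_t\lesssim g_f^j$ uniformly. By dominated convergence,
$$\frac{S_t}{r_t}=\sum_{j\ge0}\frac{q_{t+j}r_{t+j}}{q_tr_t}\to\frac1{1-\beta}.$$

*Case 2: $\theta:=(1-\delta)/\Gamma(g_f)<1$.* Now $h_t=\theta h_{t-1}+ap_t^\eta$, so $h_t$ is bounded above. Since $S_t\ge r_t$, both $p_t$ and $h_t$ are then bounded away from zero. Along any sequence of dates tending to infinity, a subsequence of the time-shifted sequences converges to a bounded solution, indexed by $t\in\mathbb Z$, of
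$$h_t=\theta h_{t-1}+ap_t^\eta,\qquad p_t=\rho^*h_t^{-\gamma}+\beta p_{t+1}.$$
We call a two-sided sequence obtained in this way a *limit orbit*. The system has a unique positive steady state, and it suffices to show that every limit orbit equals it.

Let tildes denote deviations from the steady state. If $\tilde h_{t-1}\ge0$ and $\tilde p_t>0$, then $\tilde h_t\ge0$ and $\tilde p_{t+1}\ge\tilde p_t/\beta$. Iterating contradicts boundedness. Hence $\tilde h_{t-1}\ge0$ implies $\tilde p_t\le0$. Likewise, $\tilde h_{t-1}\le0$ implies $\tilde p_t\ge0$.

Suppose $\tilde h_{t-1}\ge0>\tilde h_t$. Then $\tilde p_{t+1}\ge0$, and the second equation gives $\tilde p_t>0$, a contradiction. So $\tilde h_{t-1}\ge0$ implies $0\le\tilde h_t\le\theta\tilde h_{t-1}$. The opposite sign is symmetric, so $|\tilde h_t|\le\theta|\tilde h_{t-1}|$ on $\mathbb Z$. Boundedness forces $\tilde h\equiv0$, and then $\tilde p\equiv0$.

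For all three types we now have $P_t^{1/t}\to g$ and $S_t^{1/t}\to g$. The rest of (3.2) follows from (A.1) and Lemma A.3(c). This proves Theorem 1.

**Step 6.** *Existence of each type.*

Fix $\bar B$, take the paths of Lemma A.2(b), and pass to a limit equilibrium by Lemma A.1.

If $R>R_f$, choose $\bar B=0$. By (A.3), the limit has $S_t\lesssim g_f^t$. Hence $q_tS_t\lesssim\beta^t\to0$, and the limit is fundamental.

If $R<R_b$, choose $\bar B=\infty$. Then $s_T\ge X_T/e_T^y=1$, so Lemma A.4 forces $s_t>\epsilon$ for $T_0\le t\le T$. By Step 3, the limit is a persistent bubble.

If $R_f<R<R_b$, choose $0<\bar B<\infty$, so that $q_TS_T\le\bar B$. By (A.3) and Lemmas A.1 and A.3,
$$s_t\le C(t+1)(g_f/g_b)^t+C_t\bar B\qquad(T_0\le t<T),$$
where $C$ and $C_t$ do not depend on $T$ or $\bar B$. Fix $t_1\ge T_0$ at which the first term is below $\epsilon/2$, and take any $\bar B<\epsilon/(2C_{t_1})$. For $T>t_1$, Lemma A.4 gives $s_T<1$. Hence $X_T<e_T^y$ and $q_TS_T=\bar B$. By (A.3), the limit satisfies $|q_tS_t-\bar B|\lesssim\beta^t$, so $B=\bar B$. It also has $s_{t_1}\le\epsilon$, so $s_t\to0$. Distinct values of $\bar B$ therefore give distinct vanishing bubbles. ∎

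### A.3 Proof of Theorem 3

For $\eta>0$, put $k=1+1/\eta$ and
$$J=\{n:\sqrt k\,|n|\le1+n\}=\Big[-\frac1{\sqrt k+1},\frac1{\sqrt k-1}\Big].$$
Note that $\min J>-1/2$. Also, $(\sqrt k-1)\eta=1/(\sqrt k+1)<1/2$, so $\eta\in J$.

**Lemma A.5.** *Suppose $\eta>0$ and (3.3) holds. For each $t$ and $X>0$, exactly one positive vector $(S_0,\dots,S_t)$ satisfies the equilibrium conditions before date $t$ and has $X_t=X$. For this vector, $\log N_t=\phi_t(\log X)$, where $\phi_t$ is continuously differentiable and $|\phi_t'|\le1/\sqrt k$.*

*Proof.* For $t=0$, take $\phi_0$ constant. Assume the claim at $t$, drop time subscripts, and write $X'=X_{t+1}$.

Since $\log S=\log X-\phi_t(\log X)$ and $k>1$, we may parametrize the graph of $\phi_t$ by $\log S\in\mathbb R$. Along it, $n:=d\log N/d\log S\in J$. Put $\theta=N/H$ and $b=SH/y$. Then
$$n':=\frac{d\log H}{d\log S}=\theta n+(1-\theta)\eta\in J,\qquad \frac{d\log y}{d\log S}=-b(\theta+n').$$
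Here $\theta+n'=\theta(1+n)+(1-\theta)\eta>0$. Thus $y$ falls from $e_t^y$ to 0 as $S$ runs over an interval $(0,\bar S)$.

The date-$t$ condition is $\Psi=0$, where
$$\Psi=\log(SH)-\log\big(H^{1-\gamma}\rho(y,z)+X'/M(z/y)\big).$$
Let $\omega\in(0,1)$ be the share of the first term in the sum, and let $\alpha=X'/z\in(0,1)$. By (2.1),
$$L:=\frac{\partial\Psi}{\partial\log S}=(1-\omega)(1+n')+\omega(1+\gamma n')+E(\theta+n'),$$
$$D:=-\frac{\partial\Psi}{\partial\log X'}=(1-\omega)(1-\sigma\alpha)+\omega(\gamma-\sigma)(1-\ell)\alpha,$$
where $E=b[\omega\gamma\ell+\omega\sigma(1-\ell)+(1-\omega)\sigma]$.

Since $n'>-1/2$ and $\gamma\le2$, we have $L>0$. Moreover, $\Psi\to-\infty$ as $S\to0$, and $\Psi\to\infty$ as $S\to\bar S$. Each $X'>0$ therefore determines a unique $S$. By the implicit function theorem, $\phi_{t+1}$ is continuously differentiable with $\phi_{t+1}'=n'D/L$.

It remains to show that $L\ge\sqrt k\,|n'D|$. Let $\tau=|\gamma-\sigma|(1-\ell)\alpha$. By (3.3), $\tau\le2$ and $|D|\le1-\omega+\omega\tau$. At a solution, $X'c_z/c_y=(1-\omega)SH$, so
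$$(1-\ell)\alpha=X'c_z/c=(1-\omega)b\ell.$$
Consequently $\omega\tau\le\omega(1-\omega)(\gamma+\sigma)b\ell\le E$. We claim that
$$1+\gamma n'+\tau(\theta+n')\ge\tau\sqrt k\,|n'|.\tag{A.4}$$

- If $n'\le0$, then $|n'|\le\theta/(\sqrt k+1)$. Hence $\theta+n'\ge\sqrt k\,|n'|$, and (A.4) follows from $1+\gamma n'>0$.
- If $n'>0$, then $(\sqrt k-1)n'\le\theta+1/2$. Hence $\tau\sqrt k\,n'\le\tau(\theta+n')+\tau/2$, and (A.4) follows from $\tau\le2$.

Combining $n'\in J$, $E\ge\omega\tau$, and (A.4), we obtain
$$L\ge(1-\omega+\omega\tau)\sqrt k\,|n'|\ge\sqrt k\,|n'D|.\qquad∎$$

Below, a hat denotes the difference of logarithms between two paths. We repeatedly use one consequence of the mean value theorem. The hat of a sum of two positive terms is a weighted average of their hats, and each weight lies between that term's shares on the two paths.

**Step 1.** *Uniqueness.*

Take two distinct equilibria, both fundamental or both persistent. Define
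$$v_t=\hat S_t+\hat N_{t+1},\qquad Q_t=\hat X_t^2-k\hat N_t^2.$$
Thus $v_t$ is the hat of $S_tH_t$. If $\eta=0$, then $\hat N_t=0$, and we set $k=2$.

By Lemma A.5, or Lemma A.2(a) if $\eta=0$, we have $Q_t\ge0$, and $X_t$ determines the history up to $t$. Hence $\hat X_t\ne0$ for all large $t$. At such a date, $\hat S_t=\hat X_t-\hat N_t$ has the sign of $\hat X_t$. Exchanging the two equilibria if needed, take both to be positive. Then $\hat y_t<0$ by (2.3).

If $\eta>0$, then $\hat N_{t+1}=\theta\hat N_t+(1-\theta)\eta\hat S_t$ for some $\theta\in(0,1)$. The identity
$$(x+n)^2-kn^2=(1+\eta)x^2-(\eta x-n)^2/\eta$$
gives
$$v_t^2-k\hat N_{t+1}^2=Q_t+\frac{1-\theta^2}{\eta}(\eta\hat S_t-\hat N_t)^2\ge Q_t.\tag{A.5}$$
Since $\hat N_t/\hat S_t\in J$, also $\hat N_{t+1}/\hat S_t\in J$. Hence $v_t>0$ and $\hat S_t+\gamma\hat N_{t+1}\ge\kappa v_t$ for a constant $\kappa>0$. These inequalities, and $v_t^2-k\hat N_{t+1}^2\ge Q_t$, are trivial if $\eta=0$.

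Next, $\hat z_t=\alpha\hat X_{t+1}$, with $\alpha$ between the two values of $X_{t+1}/z_t$. Using $\hat y_t<0$, (2.1), and Lemma A.3(c), we get
$$\hat R_t=\bar\sigma(\hat z_t-\hat y_t)\ge\bar\sigma\alpha\hat X_{t+1},\qquad \hat\rho_t\le C\alpha|\hat X_{t+1}|.$$
Here $\bar\sigma$ is a value of $\sigma$, and it stays in a compact subset of $(0,\infty)$. By (2.5),
$$v_t=\omega\big[(1-\gamma)\hat N_{t+1}+\hat\rho_t\big]+(1-\omega)(\hat X_{t+1}-\hat R_t),$$
with $\omega$ between the two values of $r_t/S_t$. Therefore
$$(1-\omega+\kappa\omega)v_t\le\big[C\omega\alpha+(1-\omega)|1-\bar\sigma\alpha|\big]\,|\hat X_{t+1}|.$$

For fundamental equilibria, Theorem 1 gives $\alpha\to0$ and $\omega\to1-R_f/R\in(0,1)$. For persistent bubbles, $\omega\to0$ and $X_{t+1}=R_tP_tH_t\asymp G^t$. In that case $\alpha$ stays in a compact subset of $(0,1)$, so $\bar\sigma\le2$ keeps $|1-\bar\sigma\alpha|$ below a constant less than 1.

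In both cases there is $\Lambda>1$ with $|\hat X_{t+1}|\ge\Lambda v_t$ for all large $t$. By (A.5), $Q_{t+1}>0$ and $Q_{t+1}\ge\Lambda^2Q_t$. Thus $|\hat X_t|$ grows exponentially. But (3.2) implies $\hat X_t=o(t)$, a contradiction.

**Step 2.** *Convergence of a persistent bubble when $\eta=0$ or $\theta^*=1$.*

First, $N_t/H_t\to\theta^*$. If $\theta^*=1$, this holds because $H_t/(1-\delta)^t$ is nondecreasing with bounded increments, by Lemma A.3(b). If $\eta=0$ and $\theta^*<1$, it holds because $H_t/A^t$ has a positive finite limit.

Every limit orbit of $s_t$ therefore solves
$$R_bs_{t+1}=s_tM\Big(\frac{G(w+\theta^*s_{t+1})}{1-\chi s_t}\Big).$$
Taking hats relative to the constant solution $s^*$, we obtain $(1+\bar\sigma b)\hat s_t=(1-\bar\sigma\alpha)\hat s_{t+1}$. Here $b>0$, and $\alpha$ and $\bar\sigma$ are bounded as in the persistent case of Step 1. Hence $|\hat s_{t+1}|\ge\Lambda|\hat s_t|$ for some $\Lambda>1$. Boundedness gives $\hat s\equiv0$, so $s_t\to s^*$ and $R_t\to R_b$.

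**Step 3.** *Convergence when $\eta>0$ and $\theta^*<1$.*

By (A.1), Lemma A.3(b), and Step 3 of §A.2, the variables $p_t=S_t/g_b^t$ and $h_t=H_t/\Gamma(g_b)^t$ are bounded above and away from zero. Their limit orbits solve
$$h_t=\theta^*h_{t-1}+ap_t^\eta,\qquad R_bp_{t+1}=p_tM(z_t/y_t),$$
where the detrended consumptions are
$$y_t=e_1-p_th_t+\frac{ap_t^{1+\eta}}{1+\eta},\qquad z_t=G(e_2+\theta^*p_{t+1}h_t).$$
This system has a steady state given by $ph=e_1s^*$ and $ap^\eta=(1-\theta^*)h$. Take hats relative to it, so that $\hat S_t=\hat p_t$ and $\hat N_{t+1}=\hat h_t$. Identity (A.5) holds, with weights $\theta\le\bar\theta<1$.

Suppose that $\hat S_t>0$ and either $\hat X_t>0$ or $\hat N_{t+1}>0$. Then
$$v_t=\hat S_t+\hat N_{t+1}=\theta\hat X_t+(1-\theta)(1+\eta)\hat S_t>0.$$
Also $\hat y_t<0$. In the first case this follows from (2.3). In the second it follows because $y$ decreases in $h$, and decreases in $p$ while $ap^\eta<h$. Therefore $v_t=\hat X_{t+1}-\hat R_t\le(1-\bar\sigma\alpha)\hat X_{t+1}$, which gives
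$$|\hat X_{t+1}|\ge\Lambda|v_t|\tag{A.6}$$
for a constant $\Lambda>1$. The same conclusion holds with all signs reversed.

If $Q_t>0$, then $\hat S_t$ and $\hat X_t$ have the same sign, and (A.5) and (A.6) give $Q_{t+1}\ge\Lambda^2Q_t$. Boundedness thus requires
$$Q_t=\hat S_t^2+\hat N_t(2\hat S_t-\hat N_t/\eta)\le0\qquad\text{for all }t.$$
Fix $t$ and, by symmetry, let $\hat S_t\ge0$.

- If $\hat N_t\ge0$, then $Q_t\le0$ gives $\hat N_t\ge2\eta\hat S_t$. Hence $0\le\hat N_{t+1}\le\frac{1+\theta}{2}\hat N_t$.
- If $\hat N_t<0$, then $\hat N_{t+1}\le0$. Otherwise $0<\hat N_{t+1}<\eta\hat S_t$, and (A.6) would give $Q_{t+1}\ge v_t^2-k\hat N_{t+1}^2>0$. Hence $\theta\hat N_t\le\hat N_{t+1}\le0$.

Thus $|\hat N_{t+1}|\le\frac{1+\bar\theta}{2}|\hat N_t|$ on $\mathbb Z$, which forces $\hat N\equiv0$. Then $Q_t\le0$ gives $\hat S\equiv0$. Every limit orbit is the steady state, so $s_t\to s^*$ and $R_t\to R_b$.

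The last assertion of Theorem 3 follows from Theorems 1 and 2. ∎

### A.4 Proof of Proposition 3.1

The stock is exogenous. By (A.1), $A\ne1-\delta$, and (3.1), the sequences $\theta_t=N_t/H_t$ and $\mu_t=(H_t/e_t^y)^{1-\gamma}$ converge geometrically to $\theta^*$ and 0. For $t\ge T_0$, equation (2.5) reads
$$s_t=\mu_t\rho(y,z)+\frac{G\theta_{t+1}s_{t+1}}{M(z/y)},\qquad (y,z)=\big(1-\theta_ts_t,\;G(w+\theta_{t+1}s_{t+1})\big).$$
Let $\zeta_t=(\theta_t,\theta_{t+1},\mu_t)$, and choose $\lambda\in(0,1)$ with $|\zeta_t-\zeta^*|\lesssim\lambda^t$, where $\zeta^*=(\theta^*,\theta^*,0)$. Near $(s^*,\zeta^*)$, the implicit function theorem gives $s_t=F(s_{t+1},\zeta_t)$, with $F$ continuously differentiable and
$$f:=F_s(s^*,\zeta^*)=\frac{1-\sigma\theta^*s^*/(w+\theta^*s^*)}{1+\sigma\theta^*s^*/(1-\theta^*s^*)}.$$

If $|f|\le1$, choose $\Lambda\in(1,1/\lambda)$. Locally, $|F(s,\zeta_t)-s^*|\le\Lambda|s-s^*|+C\lambda^t$. Let $W_t$ be the closed interval with center $s^*$ and radius $C\lambda^t/(1-\Lambda\lambda)$. For large $t$, $F(\cdot,\zeta_t)$ maps $W_{t+1}$ into $W_t$. Iterating backward from $s_T=s^*$ and taking a diagonal limit as $T\to\infty$ gives a solution with $s_t\in W_t$ for all large $t$.

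If $|f|>1$, invert $F$ locally in $s$. The forward dynamics satisfy $|s_{t+1}-s^*|\le\Lambda|s_t-s^*|+C\lambda^t$ for some $\Lambda<1$. Every value near $s^*$ at a sufficiently late date then starts a solution converging to $s^*$, so there is a continuum of them.

In both cases Lemma A.2(a) extends the solution back to date 0. It is a persistent bubble by Theorem 1.

Finally, take the HT model with $\gamma<1$ and CES composite consumption with $\sigma>2$. As the weight on old-age consumption tends to zero, $w_b^*\to0$, while $w_f^*/w_b^*=G^{(\gamma-1)/\sigma}$ is constant. Set $w=(w_b^*)^2$. Then eventually $w<w_f^*$, and $f\to1-\sigma<-1$. ∎

### A.5 Proof of Proposition 5.1

We use a transfer scheme of the kind introduced by Cass (1972). By Theorem 1, $\pi_t:=\prod_{j<t}(R_j/G)\lesssim\lambda^t$ for some $\lambda\in(0,1)$. Keep construction and housing services unchanged. At each date, transfer $d_tG^t$ from the young to the old, where $d_t=\epsilon\pi_t(2-\lambda^t)$.

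By Lemma A.3(c), detrended consumption lies in a compact subset of $\mathbb R_{++}^2$, and $\pi_t\asymp\pi_{t+1}$. For small $\epsilon$, Taylor's theorem shows that $c(y_t,z_t)/G^t$ changes by at least
$$c_z(Gd_{t+1}-R_td_t)-C(d_t^2+d_{t+1}^2)\ge\epsilon\pi_{t+1}\lambda^t\big[c_zG(1-\lambda)-C'\epsilon\big].$$
Since $c_z$ is bounded away from zero, this is positive for every $t$ when $\epsilon$ is small. The initial old also gain. ∎
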